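\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nA}{\mathtt{A}}
\newcommand{\nC}{\mathtt{C}}
\newcommand{\nG}{\mathtt{G}}
\newcommand{\nU}{\mathtt{U}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Gad}{\mathsf{Gad}}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\blank}{\square}

\title{Clique-Based Lower Bounds for\\ Simultaneous Alignment and Folding of RNA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simultaneous alignment and folding is a basic problem of comparative RNA analysis: given $m$ sequences of length at most $N$, find an alignment and a common secondary structure of maximum total score. Sankoff's algorithm (SIAM J.\ Appl.\ Math.'85) takes time $O(N^{3m})$, which is $O(N^6)$ for two sequences. Fast matrix multiplication improves this to $N^{\omega m+1+o(1)}$ for fixed integer scores, where $\omega$ is the matrix multiplication exponent.

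The known conditional lower bounds are inherited from folding alone or from alignment alone. For two sequences they leave open even a cubic-time combinatorial algorithm.

We carry the clique decomposition that Bringmann and Wellnitz (CPM'17) used for tree-adjoining grammars over to this problem. For every fixed $m\ge 2$, we show that the $k$-Clique hypothesis rules out time $O(N^{3m-\varepsilon})$ for combinatorial algorithms and time $O(N^{\omega m-\varepsilon})$ for all algorithms. This holds over the four-letter RNA alphabet and for every scoring scheme in a broad class. Under the hypothesis, Sankoff's exponent is therefore optimal among combinatorial algorithms, and the fastest general algorithm is optimal up to a factor $N^{1+o(1)}$.
\end{abstract}

\section{Introduction}

An RNA molecule folds back on itself by forming base pairs, and evolution often preserves the resulting secondary structure better than the sequence. To align related RNAs well one should thus know their common structure, while to predict this structure one should know the alignment. Sankoff~\cite{Sankoff} proposed to optimize both at once; the problem is defined in Section~\ref{sec:prelim}. His formulation underlies a long line of tools, including Foldalign~\cite{Foldalign}, Dynalign~\cite{Dynalign}, PMcomp~\cite{PMcomp}, LocARNA~\cite{LocARNA}, and LinearSankoff~\cite{LinearSankoff}.

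Its drawback is the running time. For a fixed number $m$ of sequences of length $N$, Sankoff's dynamic program takes time $O(N^{3m})$. Practical implementations therefore restrict the search space or exploit sparsity in the input~\cite{Sparse,Cofold}. In the worst case, Zakov, Tsur, and Ziv-Ukelson~\cite{ZTZ} solve the problem in the time of a $(\max,+)$-product of $N^m\times N^m$ matrices. For fixed integer scores all finite entries have magnitude $O(N)$, so the small-weight product of~\cite{AGM} gives time $N^{\omega m+1+o(1)}$. No \emph{combinatorial} algorithm\footnote{As usual, this informal term refers to algorithms that do not use algebraic methods such as fast matrix multiplication.} is known to improve on the exponent $3m$.

The existing hardness results explain only part of this cost. (1)~Lower bounds for folding one sequence~\cite{ABV15,Chang} are at most cubic, whatever $m$ is. (2)~Lower bounds for aligning $m$ sequences without folding~\cite{ABVLCS,BK15} are at most $N^m$. (3)~NP-hardness for an unbounded number of sequences~\cite{DB06} does not determine the exponent for any fixed $m$. For two sequences, the gap is between $N^3$ and $N^6$.

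\paragraph*{Parsing and folding a single sequence}
The $k$-Clique problem asks for $k$ pairwise adjacent vertices in an $n$-vertex graph. Exhaustive search takes time $O(n^k)$, and matrix multiplication gives time $n^{\omega k/3+o(1)}$ when $3$ divides $k$~\cite{NP85}; a recent preprint shows $\omega\le 9/4$~\cite{OpenAI}. According to the \emph{$k$-Clique hypothesis}, for all $k\ge3$ and $\varepsilon>0$ time $O(n^{(\omega/3-\varepsilon)k})$ is impossible, and so is time $O(n^{(1-\varepsilon)k})$ for combinatorial algorithms.\footnote{Several other fine-grained hypotheses were refuted in 2026 by algebraic algorithms~\cite{AVW26,Fischer}. To our knowledge this one is unaffected. Theorem~\ref{thm:main} itself is an unconditional reduction.}

From this hypothesis Abboud, Backurs, and Vassilevska Williams~\cite{ABV15} derived the lower bounds $N^{\omega-o(1)}$ and, combinatorially, $N^{3-o(1)}$ for context-free parsing and for RNA folding over 36 letters. Chang~\cite{Chang} reduced the alphabet to the four nucleotides. Bringmann and Wellnitz~\cite{BW17} doubled both exponents for tree-adjoining grammars, and Balasubramanian, Chistikov, and Majumdar~\cite{BCM} proved clique-based bounds above cubic time for intersecting a pushdown automaton with finite automata. In these last two results the reduction gets to design the grammar or the automata. In Sankoff's problem it can design only the sequences.

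\paragraph*{Our contribution}
We show that each sequence contributes a full factor $N^3$ to the combinatorial complexity. Our result holds for every \emph{admissible} scoring scheme. Informally, this means that a Watson--Crick pair shared by all sequences scores strictly better than any other use of its two bases.

\begin{thm}\label{thm:main}
Fix $m\ge2$, $k\ge1$, and an admissible scoring scheme. Given an $n$-vertex graph $\mathcal G$, a deterministic combinatorial algorithm computes in time $O(n^{k+2})$ sequences $S_1,\dots,S_m$ over $\{\nA,\nC,\nG,\nU\}$ of length $O(n^{k+2})$ and a number $\Theta$ with the following property. The optimal score of simultaneously aligning and folding $S_1,\dots,S_m$ is at least $\Theta$ if and only if $\mathcal G$ has a $3mk$-clique.
\end{thm}

Let $0<\varepsilon\le1$ and $k\ge 12m/\varepsilon$. An $O(N^{\omega m-\varepsilon})$-time algorithm for the problem would then solve $3mk$-Clique in time
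\[
O\big(n^{(\omega m-\varepsilon)(k+2)}\big)=O\big(n^{(\omega/3-\varepsilon/(6m))\,3mk}\big).
\]
In the same way, a combinatorial $O(N^{3m-\varepsilon})$-time algorithm would solve it combinatorially in time $O(n^{(1-\varepsilon/(6m))\,3mk})$. Both contradict the hypothesis. Hence the combinatorial exponent is exactly $3m$, and in particular it is $6$ for two sequences. The general exponent lies between $\omega m$ and $\omega m+1$.

We do not close this last gap. We also work with base-pair scores and linear gap penalties. The bound extends to every richer model that has an admissible scheme among its parameter settings, but we make no claim about a fixed table of loop energies, a minimum hairpin length, or scores that ignore sequence identity altogether.

\paragraph*{Techniques}
Bringmann and Wellnitz~\cite{BW17} observe that a tree-adjoining grammar reads four positions of a string at once. They split a $6k$-clique into six $k$-cliques and cover all pairs of these by three tests on four cliques each. A stem of a common RNA structure reads $2m$ positions at once, two in each sequence. We therefore place $3m$ cliques in three \emph{blocks}, with one clique per block and sequence. Three stems join the blocks in pairs, and any two cliques meet in one of these stems.

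The difficulty is that the $m$ sequences must select their cliques independently, although they share one structure, and that we have only four letters and no grammar to enforce anything. Like~\cite{BW17}, we proceed through a small programming language. Our programs consist of $m$ tapes that move at variable speeds and emit elements of a free group. In Section~\ref{sec:string} we encode any such program in RNA sequences, so that a sequence can advance faster than the first one at no net change in score. In Section~\ref{sec:programming} we write a program that detects cliques.

Several ingredients are borrowed. Testing a vertex against a neighbor list, and isolating one gadget by separators that must be canceled, come from~\cite{ABV15}. Long guarding runs appear in~\cite{BK15}, and the count of single and double steps in Lemma~\ref{lem:compile} follows the analysis of LCS in~\cite{ABVLCS}. Simulating states by canceling letters goes back at least to Greibach~\cite{Greibach}, and the connection between folding and free groups is well known (see, e.g.,~\cite{Gadgil}).

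\section{Preliminaries on alignment and folding}\label{sec:prelim}

Let $\Sigma=\{\nA,\nC,\nG,\nU\}$. The \emph{complement} $\bar x$ of a letter exchanges $\nA$ with $\nU$ and $\nG$ with $\nC$. A \emph{run} is a maximal factor consisting of one repeated letter. Consider sequences $S_1,\dots,S_m\in\Sigma^*$.
\begin{itemize}
\item A \emph{column} consists of one position from each sequence. Its \emph{type} $\mathbf x\in\Sigma^m$ lists the letters at these positions.
\item An \emph{alignment} is a list of columns that increases strictly in every coordinate. A position that lies in no column is \emph{gapped}.
\item A \emph{folding} of a list is a set of disjoint index pairs $i<j$, no two of which satisfy $i<i'<j<j'$.
\end{itemize}
A \emph{scoring scheme} consists of maps $\sigma\colon\Sigma^m\to\mathbb Z\cup\{-\infty\}$ and $\tau\colon\Sigma^m\times\Sigma^m\to\mathbb Z\cup\{-\infty\}$. An alignment with a folding of its columns earns $\sigma(\mathbf x)$ for each unpaired column of type $\mathbf x$ and $\tau(\mathbf x,\mathbf y)$ for each pair of columns of types $\mathbf x,\mathbf y$. We write $\opt(S_1,\dots,S_m)$ for the maximum score. A penalty $g$ per gapped position can be expressed by adding $mg$ to $\sigma$ and $2mg$ to $\tau$, since this shifts all scores by the same amount.

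Sankoff's algorithm computes $\opt$ for all $O(N^{2m})$ tuples of factors. For each tuple it tries the empty alignment, a single column, a pair of outermost columns, and all $O(N^m)$ ways of cutting every factor in two.

A pair of columns is \emph{conserved} if its types are $(x,\dots,x)$ and $(\bar x,\dots,\bar x)$ for some $x\in\Sigma$. A scheme is \emph{admissible} if there are weights $w(x)=w(\bar x)>0$ such that
\begin{itemize}
\item $\tau(\mathbf x,\mathbf y)=w(x_1)+w(y_1)$ for every conserved pair,
\item $\tau(\mathbf x,\mathbf y)<w(x_1)+w(y_1)$ for every other pair, and
\item $\sigma(\mathbf x)<w(x_1)$ for every type $\mathbf x$.
\end{itemize}
Counting conserved pairs is admissible, with $w=1/2$. So is the following familiar family. A column earns $\alpha\ge0$ if its letters agree and less otherwise, and a gapped position costs $g\ge0$. A pair of columns earns an additional $\beta>0$ if its letters are complementary in every sequence, which includes compensatory mutations. Any other pair, such as a wobble pair, earns a smaller bonus or is forbidden. Here $w=\alpha+mg+\beta/2$.

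A word over $\Gamma\cup\Gamma^{-1}$ is \emph{trivial} if it represents $1$ in the free group on $\Gamma$, and $\equiv$ denotes equality in this group. We read RNA sequences as such words, with $\nU=\nA^{-1}$ and $\nC=\nG^{-1}$. We use three standard facts.
\begin{itemize}
\item[(F1)] A word is trivial if and only if it has a folding that pairs every letter with an inverse letter. The factor between two paired letters is then trivial as well.
\item[(F2)] In a trivial word, each letter occurs as often as its inverse.
\item[(F3)] The elements $\nG^j\nA^2\nG^{-j}$, $j\in\mathbb Z$, freely generate a subgroup. Indeed, a nonempty reduced product of them equals $\nG^{j_1}\nA^{2e_1}\nG^{j_2-j_1}\nA^{2e_2}\cdots$ with all $e_i\neq0$ and $j_{i+1}\ne j_i$.
\end{itemize}
Throughout, $m$, $k$, and an admissible scheme are fixed, and $O(\cdot)$ hides factors depending on them.

\section{Encoding tapes in RNA sequences}\label{sec:string}

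A \emph{program} over an alphabet $\Gamma$ consists of $m$ \emph{tapes}. Tape $s$ is a list of \emph{items} $u_{s,1},\dots,u_{s,T_s}$, each a word of length at most $5$ over $\Gamma\cup\Gamma^{-1}$. We call tape~1 the \emph{leader} and the others \emph{followers}, and we put $T:=T_1\ge1$.

An \emph{execution} has $T$ rounds. In round $t$ the leader emits $u_{1,t}$, and then the followers $2,\dots,m$ move in this order. In its move, a follower either \emph{emits} its next item or \emph{skips} its next two items. After the last round every follower must be exactly at the end of its tape, so follower $s$ emits $2T-T_s$ items in total. The \emph{output} is the concatenation of all emitted items. The program \emph{accepts} if some execution has a trivial output.

We now turn a program into RNA sequences. After exchanging $\nA,\nU$ with $\nG,\nC$ if necessary and rescaling the scores, we may assume $1=w(\nA)\le w(\nG)$. Choose $\delta\in(0,1]$ such that the strict inequalities for $\sigma$ hold with slack at least $\delta$, and those for $\tau$ with slack at least $2\delta$. Put
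\[
\lambda:=10,\qquad \kappa:=\lceil 2m\lambda/\delta\rceil,\qquad c:=\kappa+2 .
\]
Let $\Gamma=\{a_1,\dots,a_\gamma\}$, where $\gamma\ge\kappa$ after adding unused letters.

The basic gadget is the trivial word
\[
H:=(\nA^c\,\nU^c\,\nG^c)^\gamma\,(\nA^c\,\nU^c\,\nC^c)^\gamma .
\]
We store a symbol in $H$ by deleting two letters. For $H(a_j)$ we delete two letters from the $j$-th $\nU$-run, and for $H(a_j^{-1})$ two letters from the $j$-th $\nA$-run. For the empty word $\epsilon$, we obtain $H(\epsilon)$ by deleting one letter from each of the first two runs. Then $H(x)\equiv\varphi(x)$ for the homomorphism
\[
\varphi(a_j):=\nG^{c(j-1)}\,\nA^2\,\nG^{-c(j-1)},
\]
which is injective by (F3). For an item $u$, padded with $\epsilon$ to five symbols $x_1,\dots,x_5$, let $F(u):=H(x_1)\cdots H(x_5)$. Thus $F(u)\equiv\varphi(u)$, and $F(u)$ arises from $H^5$ by deleting $\lambda$ letters of weight~$1$.

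A \emph{body} is a word
\[
H\,F_1\,H\,F_2\,H\cdots H\,F_m\,H
\]
in which each \emph{field} $F_s$ is either \emph{blank}, $F_s=H^5$, or \emph{filled} with an item $u$, $F_s=F(u)$. The $m+1$ displayed copies of $H$ are its \emph{fences}. Every body starts with $\nA$ and ends with $\nC$. All bodies have the same number $R$ of runs, and each run has length at least $\kappa$. Let $Y$ be the body with all fields blank, and let $Y_s(u)$ be the body in which only field $s$ is filled, with $u$. With $B:=2|Y|+\kappa$, the sequences are
\[
S_1:=\prod_{t=1}^{T}\nG^B\,\nC^B\,Y_1(u_{1,t}),\qquad
S_s:=\prod_{i=1}^{T_s}\nG^B\,Y\,\nC^B\,Y_s(u_{s,i})\quad(2\le s\le m).
\]
Each term of these products is a \emph{slot}. The factors $\nG^B$ and $\nC^B$ are the \emph{markers} of the slot, and $Y_s(\cdot)$ is \emph{its body}. A slot has length $O(\gamma)$, and the sequences can be written down in linear time. Writing $w(S_1)$ for the total weight of the letters of $S_1$, we set
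\[
\Theta:=w(S_1)-\lambda\sum_{s=2}^m(2T-T_s).
\]

Given an execution, let $W_t$ be the body in which field $s$ is filled exactly if tape $s$ emits in round $t$, and then with the emitted item. The \emph{trace} of the execution is $W:=\prod_{t=1}^T\nG^B\nC^BW_t$. It represents the image of the output under $\varphi$. Hence the trace is trivial if and only if the output is.

\begin{lemma}\label{lem:complete}
If the program accepts, then $\opt(S_1,\dots,S_m)\ge\Theta$.
\end{lemma}
\begin{proof}
Let $W$ be a trivial trace. It arises from $S_1$ by deleting $\lambda$ letters of weight $1$ for each item that a follower emits, so $w(W)=\Theta$. It is also a subsequence of each $S_s$ with $s\ge2$. If follower $s$ emits item $i$ in round $t$, then $\nG^B\nC^BW_t$ embeds in slot $i$. If it skips two items, we embed the markers in the first of the two slots and $W_t$ in the copy of $Y$ in the second. This gives an alignment whose columns have equal letters and spell $W$. By (F1), they can all be folded into conserved pairs, for a score of $w(W)$.
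\end{proof}

For the converse, fix any alignment and folding. A position of $S_1$ is \emph{perfect} if it lies in a column that belongs to a conserved pair. Its \emph{partner} in $S_s$ is the position of $S_s$ in that column, which carries the same letter. We \emph{charge} each position of $S_1$ as follows: $0$ if it is perfect, its weight (at least $1$) if it is gapped, and $\delta$ otherwise. By admissibility,
\begin{equation}\label{eq:charge}
\text{score}\;\le\; w(S_1)-\text{total charge}.
\end{equation}
A slot of $S_1$ is \emph{good} if its charge is less than $2m\lambda$. A good slot has fewer than $\kappa$ imperfect positions. Therefore every run of its body contains a perfect position, every fence contains an entirely perfect run, and each marker contains more than $2|Y|$ perfect positions. For a good slot $t$, let $t^+$ be the next good slot, or $T+1$ if there is none.

\begin{lemma}\label{lem:anchor}
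For each $s\ge2$ we can assign to the good slots $t$ strictly increasing indices $i_s(t)\in\{1,\dots,T_s\}$ with the following property. Put $i_s(T+1):=T_s+1$ and $d_s(t):=i_s(t^+)-i_s(t)$. If $d_s(t)=1$, then for every $j$, each perfect position in the $j$-th run of the body of slot $t$ has its partner in the $j$-th run of the body of slot $i_s(t)$ of $S_s$.
\end{lemma}
\begin{proof}
A factor of $S_s$ that avoids all $\nG$-markers contains at most $2|Y|$ letters $\nG$, and likewise for $\nC$. Consider the perfect positions in the $\nG$-marker of a good slot $t$. There are more than $2|Y|$ of them, so the interval spanned by their partners contains a position $p_t$ of a $\nG$-marker of $S_s$. The $\nC$-marker of slot $t$ yields in the same way a position $q_t$ of a $\nC$-marker of $S_s$. Let $i_s(t)$ be the slot containing $q_t$. For good $t<t'$ we have $q_t<p_{t'}<q_{t'}$. Within a slot the $\nG$-marker precedes the $\nC$-marker, so $p_{t'}$ lies in a later slot than $q_t$, and $i_s(t')>i_s(t)$.

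Suppose $d_s(t)=1$. Then either $p_{t^+}$ lies in the $\nG$-marker of slot $i_s(t)+1$, or slot $i_s(t)$ is the last one. The partners of the body of slot $t$ therefore lie in a factor $\nC^*X\nG^*$, where $X$ is the body of slot $i_s(t)$. Choose one perfect position from each of the $R$ runs of the body of slot $t$. The first is an $\nA$ and the last is a $\nC$, so all $R$ partners lie in $X$. Consecutive partners carry different letters and thus lie in different runs. Since $X$ has only $R$ runs, the $j$-th partner lies in the $j$-th run. The claim follows because the choice was arbitrary.
\end{proof}

\begin{lemma}\label{lem:slot}
Let $t$ be a good slot and $\mathcal E_t:=\{s\ge2 : d_s(t)=1\}$. The charge of slot $t$ is at least $\lambda|\mathcal E_t|$. If equality holds, then its perfect positions spell $\nG^B\nC^BX_t$, where $X_t$ is the body with field $1$ filled with $u_{1,t}$, field $s$ filled with $u_{s,i_s(t)}$ for $s\in\mathcal E_t$, and all other fields blank.
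\end{lemma}
\begin{proof}
Choose an entirely perfect run in each fence of slot $t$, and let $s\in\mathcal E_t$. By Lemma~\ref{lem:anchor}, each chosen run is aligned into the corresponding run of the body of slot $i_s(t)$ of $S_s$. Both runs have length $c$, so they are aligned position by position.

Let $I_s$ be the factor of $S_1$ strictly between the two chosen runs that surround field $s$, and let $I'_s$ be the corresponding factor of $S_s$. Every column that meets $I_s$ also meets $I'_s$. The two factors differ only in field $s$, which is blank in $I_s$ and filled in $I_s'$. Hence $|I'_s|=|I_s|-\lambda$, and at least $\lambda$ positions of $I_s$ are gapped. The factors $I_s$ are disjoint, which proves the bound.

In case of equality, exactly $\lambda$ positions of each $I_s$ with $s\in\mathcal E_t$ are gapped, and all other positions of the slot are perfect. The perfect positions of $I_s$ then use all of $I'_s$ as partners, so they spell $I'_s$.
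\end{proof}

\begin{lemma}\label{lem:compile}
The program accepts if and only if $\opt(S_1,\dots,S_m)\ge\Theta$.
\end{lemma}
\begin{proof}
One direction is Lemma~\ref{lem:complete}. For the other, take an alignment and folding of score at least $\Theta$, and let $\nu$ be the number of slots of $S_1$ that are not good. For each follower $s$, the values $d_s(t)\ge1$ sum to at most $T_s$. So the number $e_s$ of good slots with $d_s(t)=1$ satisfies
\begin{equation}\label{eq:count}
e_s\;\ge\;\sum_{t\text{ good}}\big(2-d_s(t)\big)\;\ge\;2(T-\nu)-T_s .
\end{equation}
By Lemma~\ref{lem:slot}, the total charge is at least
\[
2m\lambda\nu+\lambda\sum_{s=2}^m e_s\;\ge\;2\lambda\nu+\lambda\sum_{s=2}^m(2T-T_s).
\]
By \eqref{eq:charge} it is at most $\lambda\sum_{s=2}^m(2T-T_s)$. Thus $\nu=0$, and equality holds in \eqref{eq:count} and in Lemma~\ref{lem:slot} for every slot.

Equality in \eqref{eq:count} means that all $d_s(t)$ lie in $\{1,2\}$ and that $i_s(1)=1$. We obtain an execution by letting follower $s$ emit in round $t$ if $d_s(t)=1$ and skip otherwise. By Lemma~\ref{lem:slot}, the perfect positions spell its trace. The conserved pairs match all these positions with complementary letters and do not cross. By (F1) the trace is trivial, and so is the output.
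\end{proof}

\section{Programming with tapes}\label{sec:programming}

From now on we can forget about scores. Given a graph $\mathcal G=(V,E)$ with $n$ vertices and no loops, we need a program that accepts exactly if $\mathcal G$ has a $3mk$-clique.

We build tapes from \emph{cells}. A leader cell $\cell{u,u'}$ consists of the two items $u,u'$, and a follower cell $\cell{f}$ consists of the three items $f,\epsilon,\epsilon$. On either kind of tape, $\blank$ denotes the cell whose items are all empty. A follower is \emph{silent} while it emits only empty items.

\subsection{Basic programs}

\paragraph*{Choosing and seeking}
Cells let a follower decide what to emit without losing pace, and they let it get ahead of the leader.

\begin{lemma}\label{lem:seek}
Suppose that the leader and a follower are both at the start of a cell.
\begin{itemize}
\item[(a)] While the leader passes a cell $\cell{u,u'}$, the follower can pass a cell $\cell f$. It can do so silently, or emit $f$ between $u$ and $u'$.
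\item[(b)] If $p\le p'\le 4p/3$, then the follower can silently pass $p'$ cells while the leader passes $p$ cells.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), the follower either skips and then emits, or emits and then skips. For (b), six skips pass four cells while the leader passes three. Do this $p'-p$ times, and use (a) for the remaining $p-3(p'-p)$ cells of the leader.
\end{proof}

\paragraph*{Erasing separators}
The leader will separate its gadgets by a letter $h$. Let $M:=n^k$, and let $\mathsf{Erase}_s$ consist of $4M$ cells, equal to $\cell{h^{-1}}$ for $s=2$ and to $\blank$ otherwise. By Lemma~\ref{lem:seek}(a), the tapes can pass these cells together with output $h^{-j}$, for any $0\le j\le4M$.

\subsection{Detecting cliques}

\paragraph*{Testing edges}
We look for vertices to assign to the $3mk$ \emph{variables} $(b,s,i)$, where $b\in\{1,2,3\}$ is a block, $s\in\{1,\dots,m\}$ is a tape, and $i\in\{1,\dots,k\}$. A \emph{test} is a pair $e=(\xi,\xi')$ of variables with $\xi<\xi'$ lexicographically. It has an \emph{opening step}, which belongs to $\xi$, and a \emph{closing step}, which belongs to $\xi'$. The tape of a variable \emph{owns} the steps that belong to it.

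Let $\mathcal T_{bb'}$ be a list of the tests with $\xi$ in block $b$ and $\xi'$ in block $b'$. We arrange all steps in the following order:
\[
\begin{array}{llllll}
\text{block 1:}&\mathsf{begin},&\mathsf{open}(\mathcal T_{13}),&\mathsf{both}(\mathcal T_{11}),&\mathsf{open}(\mathcal T_{12}),&\mathsf{end},\\
\text{block 2:}&\mathsf{begin},&\mathsf{close}(\mathcal T_{12}),&\mathsf{both}(\mathcal T_{22}),&\mathsf{open}(\mathcal T_{23}),&\mathsf{end},\\
\text{block 3:}&\mathsf{begin},&\mathsf{close}(\mathcal T_{23}),&\mathsf{both}(\mathcal T_{33}),&\mathsf{close}(\mathcal T_{13}),&\mathsf{end}.
\end{array}
\]
Here $\mathsf{open}$ lists the opening steps in order, $\mathsf{close}$ lists the closing steps in reverse order, and $\mathsf{both}$ lists each opening step directly followed by its closing step. The six steps $\mathsf{begin}$ and $\mathsf{end}$ are additional steps owned by tape~2. Opening and closing steps are nested like parentheses, and the lists $\mathcal T_{12},\mathcal T_{23},\mathcal T_{13}$ form the three stems. Number the steps $1,\dots,Q$. Each block has $Q/3=O(1)$ steps, and every tape owns a step in every block.

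The alphabet $\Gamma$ consists of $h$, the \emph{state letters} $y_0,\dots,y_Q$, and letters $z_{e,v}$ and $r_{q,v}$ for all tests $e$, steps $q$, and vertices $v$. The \emph{transition} for step $q$ and vertex $v$ is
\[
\tr(q,v):=y_{q-1}^{-1}\;\ell(q,v)\;y_q,\qquad
\ell(q,v):=\begin{cases}z_{e,v}&\text{if $q$ opens $e$,}\\ z_{e,v}^{-1}&\text{if $q$ closes $e$,}\\ \epsilon&\text{otherwise.}\end{cases}
\]

\paragraph*{Encoding tuples}
Let $K=(K_1,\dots,K_k)\in V^k$, and let step $q$ belong to the variable $(b,s,i)$. We say that $K$ \emph{allows} $v$ for $q$ if $q$ is an opening step and $v=K_i$, or if $q$ is a closing step and $v$ is adjacent to $K_i$. For $\mathsf{begin}$ and $\mathsf{end}$, every tuple allows every vertex.

The gadget $\Gad_{b,s}(K)$ has $D:=nQ/3\ge2$ cells, one for each pair $(q,v)$ with $q$ in block $b$ and $v\in V$, in lexicographic order. The cell for $(q,v)$ is
\begin{itemize}
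\item $\cell{\tr(q,v)}$ if $s\ge2$, tape $s$ owns $q$, and $K$ allows $v$ for $q$;
\item $\cell{r_{q,v},\,r_{q,v}^{-1}}$ if $s=1$, the leader owns $q$, and $K$ allows $v$ for $q$;
\item $\cell{r_{q,v}^{-1}\,\tr(q,v)\,r_{q,v}}$ if $s=2$ and the leader owns $q$;
\item $\blank$ in all other cases.
\end{itemize}
The second and third cases compensate for the fact that the leader makes no choices. Tape~2 emits the leader's transitions on its behalf, and the leader permits a transition by canceling the two letters around it.

\paragraph*{Detecting \boldmath$3mk$-cliques}
We pad each gadget to a \emph{frame} of $P:=3D$ cells and list the frames of all $M$ tuples. For the leader and for the followers $s\ge2$, respectively, let
\begin{align*}
\mathsf{Block}_{b,1}&:=\blank^{6MP}\ \prod_{K\in V^k}\Big(\cell{h,\epsilon}\ \Gad_{b,1}(K)\ \cell{h,\epsilon}\ \blank^{2D-2}\Big)\ \blank^{6MP},\\
\mathsf{Block}_{b,s}&:=\blank^{7MP}\ \prod_{K\in V^k}\Big(\blank\ \Gad_{b,s}(K)\ \blank^{2D-1}\Big)\ \blank^{7MP}.
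\end{align*}
Tape $s$ of our program is
\[
\mathsf{First}_s\ \ \mathsf{Erase}_s\ \ \mathsf{Block}_{1,s}\ \ \mathsf{Erase}_s\ \ \mathsf{Block}_{2,s}\ \ \mathsf{Erase}_s\ \ \mathsf{Block}_{3,s}\ \ \mathsf{Erase}_s\ \ \mathsf{Last}_s,
\]
where $\mathsf{First}_1=\cell{y_0,\epsilon}$, $\mathsf{Last}_1=\cell{\epsilon,y_Q^{-1}}$, and $\mathsf{First}_s=\mathsf{Last}_s=\blank$ for $s\ge2$.

\begin{lemma}\label{lem:clique}
This program accepts if and only if $\mathcal G$ has a $3mk$-clique. It has $O(n^{k+1})$ items and an alphabet of size $O(n)$.
\end{lemma}
\begin{proof}
The size bounds follow from $M=n^k$, $P=O(n)$, and $Q=O(1)$.

Suppose first that some execution has a trivial output $O$. The word $O$ starts with $y_0$ and ends with $y_Q^{-1}$, and all other state letters in it come from transitions. Applying (F2) to $y_0,y_1,\dots$ in turn shows that exactly one transition $\tr_q=\tr(q,v_q)$ is emitted for each step $q$. So $y_q$ and $y_q^{-1}$ occur once each, and by (F1) the factor $J_q$ between them is trivial.

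\emph{The transitions are emitted in order.} Assume that $\tr_{q+1}$ precedes $\tr_q$. Then $J_q$ contains $y_{q+1}$ and ends just before the last letter of $\tr_q$. If $J_q$ contains $y_j$ with $j>q$, then by (F2) it contains $y_j^{-1}$. For $j<Q$ this is the first letter of $\tr_{j+1}$, which then lies entirely in $J_q$, so $J_q$ contains $y_{j+1}$. By induction $J_q$ contains $y_Q^{-1}$. This is impossible, since $y_Q^{-1}$ is the last letter of $O$. Hence
\[
O=y_0\;J_0\;\tr_1\;J_1\;\tr_2\cdots\tr_Q\;J_Q\;y_Q^{-1}.
\]

\emph{The leader uses one tuple per block.} Fix a block $b$, and consider the \emph{period} from the emission of its $\mathsf{begin}$ transition to the emission of its $\mathsf{end}$ transition. Both come from $\mathsf{Block}_{b,2}$, so tape~2 emits no $h^{-1}$ during the period, and no other tape contains this letter. By (F2), the factors $J_q$ within the period contain no $h$. Thus the leader emits no $h$ during the period.

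Let $q$ be a step of block $b$ owned by the leader. Then $J_{q-1}$ lies within the period and ends with $r_{q,v_q}^{-1}$, so it also contains $r_{q,v_q}$. The only copy of this letter emitted by a follower comes after $\tr_q$. The copy in $J_{q-1}$ therefore comes from a gadget $\Gad_{b,1}(K)$ such that $K$ allows $v_q$ for $q$. As the period contains no $h$, it lies between the two letters $h$ that enclose this gadget. In particular, we obtain the same tuple $K=:K^{b,1}$ for all such steps $q$.

\emph{Each follower uses one tuple per block.} Between these two letters $h$, each follower moves $2D+2$ times and passes at most $4D+4\le 6D$ items. Any two of its gadgets are separated by at least $2D$ blank cells, that is, by $6D$ items. So all transitions that follower $s$ emits in the period come from a single gadget $\Gad_{b,s}(K^{b,s})$. The tuple $K^{b,s}$ allows $v_q$ for every step $q$ of block $b$ that tape $s$ owns.

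\emph{The tuples form a clique.} Assign the vertex $K^{b,s}_i$ to the variable $(b,s,i)$. Consider a test $e=(\xi,\xi')$ with opening step $q$ and closing step $q'$. The only letters $z_{e,v}^{\pm1}$ in $O$ are $z_{e,v_q}$ and $z_{e,v_{q'}}^{-1}$, so $v_q=v_{q'}$ by (F2). This vertex equals the vertex of $\xi$ and is adjacent to the vertex of $\xi'$. Thus the $3mk$ assigned vertices are pairwise adjacent, and they are distinct because $\mathcal G$ has no loops.

\medskip
Conversely, suppose that $\mathcal G$ has a $3mk$-clique. Assign its vertices bijectively to the variables, which defines tuples $K^{b,s}$. For both steps $q$ of a test $(\xi,\xi')$ let $v_q$ be the vertex of $\xi$, and choose $v_q$ arbitrarily for $\mathsf{begin}$ and $\mathsf{end}$. Then $K^{b,s}$ allows $v_q$ for every step $q$ of block $b$ that tape $s$ owns.

We let all tapes enter and leave each block together. In block $b$, let $t_s\in\{0,\dots,M-1\}$ be the number of frames before the frame of $K^{b,s}$ on tape $s$. Before their chosen frames, the leader has $p=(6M+t_1)P$ cells in this block and follower $s$ has $p'=(7M+t_s)P$. After them, the numbers are $p=(7M-1-t_1)P$ and $p'=(8M-1-t_s)P$. In both cases $0\le p'-p\le 2MP\le p/3$. By Lemma~\ref{lem:seek}(b), the followers can pass these stretches silently, so that all tapes traverse their chosen frames simultaneously, cell by cell.

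Within the chosen frames we use Lemma~\ref{lem:seek}(a). At the cell $(q,v_q)$, the owner of $q$ emits its item; if the owner is the leader, tape~2 does so. Apart from this the followers are silent. The cell $(q,v_q)$ then contributes either $\tr(q,v_q)$ or
\[
r_{q,v_q}\cdot r_{q,v_q}^{-1}\,\tr(q,v_q)\,r_{q,v_q}\cdot r_{q,v_q}^{-1}\;\equiv\;\tr(q,v_q).
\]
In all other cells the leader's letters $r_{q,v}\,r_{q,v}^{-1}$ cancel directly.

Each block of the leader contains $2M$ letters $h$. So at most $4M$ of them are emitted before the first chosen gadget, between two consecutive ones, or after the last one. Each of these four stretches contains a copy of $\mathsf{Erase}$, which we use to cancel its letters $h$. The output is then
\[
O\;\equiv\;y_0\,\prod_{q=1}^Q\tr(q,v_q)\;y_Q^{-1}\;\equiv\;\prod_{q=1}^Q\ell(q,v_q).
\]
The last product is trivial, because the steps are nested like parentheses and the two steps of each test carry inverse letters.
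\end{proof}

Encoding this program as in Section~\ref{sec:string} gives $O(n^{k+1})$ slots of length $O(n)$ each, and the whole construction takes time $O(n^{k+2})$. Theorem~\ref{thm:main} now follows from Lemmas~\ref{lem:compile} and~\ref{lem:clique}.

\end{document}
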